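\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{exe}{Example}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HF}[1]{\mathcal{H}_{\mathbb{F}_{#1},g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\st}{\mathrm{st}}

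\title[Optimal stable ranges for hyperelliptic curves on Hirzebruch surfaces]{Optimal stable ranges for moduli spaces of hyperelliptic curves on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute the rational cohomology of the moduli space of genus $g$ hyperelliptic curves on the $n$-th Hirzebruch surface up to degree $2g$, for every $n$, and find for each pair $(g,n)$ the exact degree in which it ceases to be stable. We also show that the cohomology is of Tate type up to degree $2g+7$, and that this bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the moduli space $\HF{n}$ of smooth complex curves of class $2[E_n]+(g+n+1)[F_n]$ on the Hirzebruch surface $\mathbb F_n$. Here $g\geq2$ and $0\leq n\leq g+1$, while $E_n$ is a section with $E_n^2=-n$ and $F_n$ is a fibre of the ruling. These curves are hyperelliptic of genus $g$. We determine exactly how far the rational cohomology of $\HF{n}$ is stable, and we find the optimal range in which it is of Tate type.

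Bergstr\"om and Zheng \cite[Theorem 1.1]{BZ} computed this cohomology up to degree $(g-n+2)/2$ by Gorinov--Vassiliev's method. They showed that in this range it is a direct sum of Tate--Hodge structures and depends only on whether $n=0$ or $n>0$. We show that the true stable range is about four times as long. We also compute the cohomology in a range which does not shrink as $n$ grows.

Our approach passes through the cohomology of the moduli space $\HH_g$ of hyperelliptic curves with coefficients in the exterior powers of the standard local system $\V$. For braid groups, the stable homology with such coefficients was computed, and shown to be pure Tate, by Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW}. The stability theorem of \cite{RWW} covers degrees up to about $g-k/2$ for $\Lambda^k\V$, and \cite{MPPRW} gives a range of smaller slope that is uniform over all irreducible symplectic coefficients. For closed curves, see \cite{MPP}. We need the range $2g-k$, together with control of the next few degrees, and we use none of these results.

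Instead, we realise $\Lambda^k\V$ by the square root of the resultant of two binary forms, and treat separately the loci where one of the forms is, or is not, a square. This is a cohomological version of a standard device for averaging quadratic $L$-functions, see for example \cite{Flo}; related character sums underlie the point counts in \cite{Ber}. Hoang \cite{Hoa}, following Ellenberg and Shusterman, proved a vanishing range for the resultant local system on pairs of square-free polynomials by fixing one of them. We do the same, but must allow multiple roots, since the stable classes come from the squares.

For a variety or stack $X$, put $P_X(t)=\sum_i[H^i(X;\Q)]t^i$, with coefficients in the Grothendieck group of mixed Hodge structures, and let $\LL=[\Q(-1)]$. A mixed Hodge structure is \emph{of Tate type} if $h^{p,q}=0$ for $p\neq q$. The \emph{stable series} of \cite{BZ} is $P^{\st}(t)$ for $n=0$ and $(1+\LL t^2)P^{\st}(t)$ for $n>0$, where
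\begin{equation}\label{eq-BZ}
P^{\st}(t)=1+\frac{\sum_{k_1+k_2+h\geq3}\LL^{2k_1+k_2+3h}t^{3k_1+k_2+4h}\big\langle P^{\Sg_{k_1+k_2+h}}_{\M_{0,k_1+k_2+h}}(t),s_{1^{k_1}}s_{1^{k_2}}s_h\big\rangle}{(1+\LL t)(1+\LL^2t^3)}.
\end{equation}
Here $P^{\Sg_r}$ is the equivariant version of $P$, with coefficients in symmetric functions, and $s_\lambda$ is a Schur function.

Put $M_1(q)=q+1$ and $M_d(q)=\frac1d\sum_{e\mid d}\mu(d/e)q^e$ for $d>1$. Define numbers $c_{j,r}$ by
\begin{equation}\label{eq-Q}
Q(v,z):=(1-v)\prod_{d\geq1}\left(1+\frac{v^dz^d}{(1-v^d)(1+z^d)}\right)^{M_d(1/z)}=\sum_{j,r\geq0}c_{j,r}v^j(-z)^r ,
\end{equation}
with $c_{j,r}=0$ for $r<0$. They will turn out to be non-negative integers. Finally, put
\[
P_{\leq m}(t):=\sum_{0\leq 2j\leq m}\ \sum_{r\geq0}c_{j,r}\LL^{3j+r}t^{4j+r}.
\]
We will see in Lemma~\ref{lem-series} that $P_{\leq\infty}=P^{\st}$.

\begin{theo}\label{mainTheo}
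Let $g\geq2$ and $0\leq n\leq g+1$, and put $l=g+1-n$.
\begin{enumerate}
\item Up to degree $2g$, the cohomology groups of $\HF{n}$ are direct sums of Tate--Hodge structures, and $P_{\HF{n}}(t)$ equals
\[
P^{\st}(t)\quad\text{if }n=0,\qquad\qquad P_{\leq l}(t)+\LL t^2P_{\leq l-1}(t)\quad\text{if }n>0.
\]
\item The first degree in which $P_{\HF{n}}(t)$ differs from the stable series is
\[
\sigma(g,n)=\begin{cases}
2g+1&\text{if }n\leq1\text{ and }g\neq3,\\
2(g-n)+4&\text{if }2\leq n\leq g-2\text{ or }n=g+1,\\
8&\text{in the remaining cases.}
\end{cases}
\]
In this degree the Betti number itself differs from the stable one.
\end{enumerate}
\end{theo}

The Tate property persists for exactly seven degrees beyond $2g$.

\begin{theo}\label{tateTheo}
For all $g\geq2$ and $0\leq n\leq g+1$, the group $H^i(\HF{n};\Q)$ is of Tate type for $i\leq2g+7$. If $g\geq49$ and $n\leq g-9$, then $H^{2g+8}(\HF{n};\Q)$ is not of Tate type: its Hodge number $h^{2g+8,2g-3}$ is non-zero.
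\end{theo}

\begin{exe}
The groups $H^0,\dots,H^{18}$ of $\HF{0}$ are listed in \cite[Example 1]{BZ}, where they are established for $g\geq34$. By Theorem~\ref{mainTheo}, the list is correct if and only if $g\geq9$.

For $g=4$, Propositions~\ref{prop-dec} and~\ref{prop-K} give
\[
P_{\HH_{\mathbb F_0,4}}(t)=1+\LL^6t^8+(\LL^7+\LL^8+\LL^9)t^9\quad\text{up to degree }9.
\]
The last two classes are unstable. These five classes account for the whole point count $q^{11}+q^5-q^4-q^3-q^2$ obtained from \cite[Section 5.2]{BZ}.
\end{exe}

The article is organised as follows. Section~\ref{sec-moduli} describes $\HF{n}$ as a space of divisors over $\HH_g$. Section~\ref{sec-sieve} sets up the spectral sequences that we use. In Section~\ref{sec-appl} we apply them to prove Theorem~\ref{mainTheo}. Theorem~\ref{tateTheo} is proven in Section~\ref{sec-tate}, by repeatedly exchanging the roles of the two binary forms.

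\section{Embedded hyperelliptic curves and semi-reduced divisors}\label{sec-moduli}

We work over $\mathbf C$, with rational coefficients. Throughout, $N=2g+2$ and $l=g+1-n$.

A smooth curve in our linear system has an equation $\alpha z^2+\beta z+\gamma=0$, where $\alpha,\beta,\gamma$ are binary forms in $x,y$ of degrees $l$, $g+1$, $N-l$, and $\delta=\beta^2-4\alpha\gamma$ is square-free. We take $\HF{n}$ to be the quotient stack of the space of these curves by the identity component of $\operatorname{Aut}(\mathbb F_n)$. The presentations in \cite[Section 2]{BZ} differ from this one by finite central kernels, which do not affect rational cohomology.

\begin{defin}
An effective divisor on a hyperelliptic curve $C$ is \emph{semi-reduced} if it contains no fibre of the double cover $C\to\PP^1$. Let $\mathcal S_l\to\HH_g$ be the family of semi-reduced divisors of degree $l$.
\end{defin}

The next lemma is Mumford's description of divisors \cite[Chapter IIIa]{Mum}. Compare \cite[Section 5.1]{BZ} and \cite[Section 3]{Sal}.

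\begin{lem}\label{lem-mumford}
If $n>0$, then $\HF{n}\cong\mathcal S_l$. If $n=0$, then $\mathcal S_{g+1}$ is a $\PP^1$-bundle over $\HF{0}$.
\end{lem}

\begin{proof}
Setting $w=-2\alpha z-\beta$ identifies the curve with $w^2=\delta$, and its intersection with $E_n$ with the divisor $\{\alpha=0,\ w=\beta\}$. An effective divisor is semi-reduced exactly when it maps isomorphically onto its image in $\PP^1$. Since $H^1(\PP^1,\mathcal O(n))=0$, every such divisor of degree $l$ has the above form. It determines $\alpha$ up to a scalar and $\beta$ modulo $\alpha$.

Let $G$ be the group of transformations of triples $(\alpha,\beta,\gamma)$ generated by scalars, linear substitutions in $x,y$, and substitutions $z\mapsto cz+\epsilon(x,y)$ with $\deg\epsilon=n$. It surjects onto the group of coordinate changes of the equations $w^2=\delta$, the quotient by which is $\HH_g$. The kernel acts by $(\alpha,\beta,\delta)\mapsto(c\alpha,\beta+2\epsilon\alpha,\delta)$, hence simply transitively on the triples with given $\delta$ and given divisor. So the quotient by $G$ is $\mathcal S_l$. Modulo scalars, $G$ is the stabiliser of $E_n$ in the identity component of $\operatorname{Aut}(\mathbb F_n)$. This is the whole group if $n>0$, and the homogeneous space is $\PP^1$ if $n=0$.
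\end{proof}

Let $\omega$ denote the symplectic class in $\Lambda^2\V$, and put $\V_{1^k}=\Lambda^k\V/\omega\Lambda^{k-2}\V$. This is the primitive part of $\Lambda^k\V$ for $k\leq g$, and $\V_{1^{g+1}}=0$. For odd $k$ the cohomology of $\V_{1^k}$ vanishes, because the hyperelliptic involution acts by $-1$. For even $k$ we write
\[
K^m_j:=H^{m-2j}(\HH_g;\V_{1^{2j}}).
\]

\section{The sieve method}\label{sec-sieve}

All our local systems are of geometric origin, and all spectral sequences below respect mixed Hodge structures, by \cite{Sai}. The stacks that occur are, up to finite gerbes, quotients of varieties by finite groups. We write $F(X,r)$ and $B(X,r)$ for the ordered and unordered configuration spaces.

We say that a mixed Hodge structure is \emph{built from} some others if it is obtained from them by Tate twists, subquotients and extensions. For example, let a smooth variety be stratified by smooth strata $Z$ of codimension $c_Z$. By the Gysin sequence, its $H^m$ with local coefficients is built from the groups $H^{m-2c_Z}(Z)$. Here each $Z$ may be replaced by a finite \'etale cover.

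\subsection{Two spectral sequences}
Both spectral sequences come from filtrations of complexes of sheaves. They therefore apply to the topologically locally trivial families of curves used below: the derived direct image is an iterated extension of the local systems formed by the initial terms.

The first is a well-known form of inclusion--exclusion, compare \cite{Ban}. Consider a map $\tau:T\to\Sym^2X$ and a local system $\chi$ on $X$ of one of two kinds:
\begin{itemize}
\item[(i)] $X$ is a hyperelliptic curve, $T=\PP^1$, $\tau(x)$ is the fibre over $x$, and $\chi=\Q$;
\item[(ii)] $X=T$ is a smooth curve, $\tau(x)=2x$, and $\chi$ has rank one with $\chi^2=\Q$.
\end{itemize}
We also write $\chi$ for the induced local system on $\Sym^mX$. Under push-forward along the addition maps, $R=\bigoplus_mH^\bullet(\Sym^mX;\chi)$ is the free graded-commutative algebra on $H^\bullet(X;\chi)$. Let $S^m\subset\Sym^mX$ be the open set of divisors containing no $\tau(x)$.

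\begin{lem}\label{lem-sieve}
There is a spectral sequence converging to $H^\bullet(S^m;\chi)$ whose $p$-th column is
\[
H^\bullet(T^p)^{\sgn}\otimes H^\bullet(\Sym^{m-2p}X;\chi)(-p),
\]
a class of degree $i$ contributing to degree $i+p$. The first differential lowers $p$ by one and is the Koszul differential of $\tau_*:H^\bullet(T)(-1)\to R$.
\end{lem}

\begin{proof}
Let $\nu_p:T^p\times\Sym^{m-2p}X\to\Sym^mX$ be the finite addition map. Alternating sums of restrictions give a complex
\[
\Q\to\nu_{1*}\Q\to(\nu_{2*}\Q)^{\sgn}\to\cdots .
\]
Distinct divisors $\tau(x)$ have disjoint supports. So the stalk of this complex at $D$ is the augmented cochain complex of the simplex with vertex set $\{x:\tau(x)\leq D\}$. The complex therefore resolves the extension by zero of $\Q_{S^m}$. Tensor it with $\chi$, noting that $\nu_p^*\chi=\Q\boxtimes\chi$, take cohomology with compact support, and apply Poincar\'e duality. The source of $\nu_p$ is smooth of dimension $m-p$, which gives the shift and the twist, and restrictions become Gysin maps.
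\end{proof}

The second is Totaro's spectral sequence, with twisted coefficients.

\begin{lem}\label{lem-totaro}
Let $\chi_1,\dots,\chi_r$ be local systems of rank one on a smooth curve $U$. There is a spectral sequence converging to $H^\bullet(F(U,r);\boxtimes_i\chi_i)$ whose initial page is a sum, over the set partitions of $\{1,\dots,r\}$, of copies of
\[
\bigotimes_{\text{blocks }J}H^\bullet\big(U;\textstyle\bigotimes_{i\in J}\chi_i\big)(1-|J|)[1-|J|].
\]
The partition into singletons occurs once.
\end{lem}

\begin{proof}
By \cite{Tot}, the $q$-th higher direct image of $\Q$ under $F(U,r)\to U^r$ is a sum of copies of $\Q(-q)$ on the partial diagonals of codimension $q$. Apply the projection formula and the K\"unneth formula.
\end{proof}

\subsection{Punctured lines}\label{sec-lines}
Let $\Delta$ be an effective divisor of even degree on $\PP^1$. Let $\Sigma$ be a non-empty finite set containing its support, and put $U=\PP^1\setminus\Sigma$. The square roots of an equation for $\Delta$ define a sign local system $\chi_\Delta$, which depends only on $\Delta$ modulo $2$. We put
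\[
E=H^1(U;\Q)=\std(-1),\qquad W=H^1(U;\chi_\Delta),
\]
where $\std$ is the reduced permutation representation on $\Sigma$.

Suppose that $\Delta$ has $2h+2>0$ points of odd multiplicity, and let $V_\Delta$ be the first cohomology of the genus $h$ double cover branched at them. Then $\chi_\Delta$ has cohomology on $U$ only in degree one, so $H^\bullet(\Sym^aU;\chi_\Delta)=\Lambda^aW[-a]$. There is an exact sequence
\begin{equation}\label{eq-W}
0\to V_\Delta\to W\to\bigoplus_x\chi_\Delta|_x(-1)\to0,
\end{equation}
where $x$ runs over the remaining points of $\Sigma$. By Lemma~\ref{lem-sieve}, $H^\bullet(B(U,m);\chi_\Delta)$ is computed by a spectral sequence whose $p$-th column consists of
\begin{equation}\label{eq-columns}
\begin{aligned}
\Sym^{p-1}E\otimes\Lambda^{m-2p}W(-p)&\quad\text{in degree }m-1,\\
\Sym^{p}E\otimes\Lambda^{m-2p}W(-p)&\quad\text{in degree }m.
\end{aligned}
\end{equation}

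In a family, rescaling the equation for $\Delta$ twists $\chi_\Delta$, $W$ and $V_\Delta$ by a common sign character. Only tensor constructions of even total degree in these will occur, and they are well defined on the base. When the branch points vary freely, the monodromy of $V_\Delta$ has finite index in $\mathrm{Sp}_{2h}(\mathbf Z)$ \cite{AC}, and so is Zariski dense.

Finally, let $\Delta$ and $\Delta'$ be disjoint effective divisors of even degree varying in a family. Their resultant is a nowhere vanishing section of the square of a line bundle, and its square roots define a sign local system $\chi(\Delta,\Delta')$. This is $\PGL_2$-equivariant and depends only on the two divisors modulo $2$. When one divisor is fixed, it is the local system on the symmetric power defined by that divisor.

\section{Application of the sieve method}\label{sec-appl}

\subsection{Reduction to local systems on $\HH_g$}

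\begin{prop}\label{prop-dec}
For every $m$, and $n>0$, there are isomorphisms of mixed Hodge structures
\[
H^m(\HF{0})\cong\bigoplus_{2j\leq g}K^m_j,\qquad
H^m(\HF{n})\cong\bigoplus_{2j\leq l}K^m_j\oplus\bigoplus_{2j\leq l-1}K^{m-2}_j(-1).
\]
\end{prop}

The fibrewise statement for $n=0$ is a theorem of Nakayashiki \cite{Nak} on the complement of a hyperelliptic theta divisor.

\begin{proof}
Apply Lemma~\ref{lem-sieve}(i) to $\pi:\mathcal S_l\to\HH_g$, for $l\leq g+1$. Here $R=\Q[\xi_0,\xi_2]\otimes\Lambda^\bullet\V$, where $\xi_i$ generates $H^i(C)$, and we grade $R$ by the number of factors. The class of a point of $\PP^1$ maps under $\tau_*$ to a non-zero multiple of $\xi_2^2$. The K\"unneth decomposition of the graph of the hyperelliptic involution shows that $\tau_*(1)$ is a non-zero multiple of $\omega$ plus a multiple of $\xi_0\xi_2$.

Since $\xi_2^2$ is not a zero divisor, the Koszul complex is quasi-isomorphic to
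\[
\tau_*(1):(R/\xi_2^2)_{l-2}\longrightarrow(R/\xi_2^2)_l .
\]
Filter by powers of $\xi_2$. On the graded pieces this map is multiplication by $\omega$ on exterior powers of degree at most $l-2\leq g-1$, so it is injective. Thus $R^\bullet\pi_*\Q$ is the cokernel. It is a quotient of the cohomology of the smooth projective family $\Sym^lC$, and by semisimplicity it is the sum of the pieces $\xi_0^{l-k}\V_{1^k}$ and $\xi_0^{l-1-k}\xi_2\V_{1^k}$.

The derived direct image for $\Sym^lC$ splits as the sum of its cohomology sheaves \cite{Del,Sai}. Choosing sections of the surjections onto the $R^q\pi_*\Q$, we obtain
\[
R\pi_*\Q\cong\bigoplus_{k\leq l}\V_{1^k}[-k]\oplus\bigoplus_{k\leq l-1}\V_{1^k}(-1)[-k-2].
\]
With Lemma~\ref{lem-mumford} this proves the case $n>0$. For $n=0$ it gives the claimed isomorphism after tensoring both sides with $H^\bullet(\PP^1)$. That factor cancels, by induction on $m$ and the Krull--Schmidt theorem.
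\end{proof}

\subsection{Pairs of binary forms}
For $k=2j$, let
\[
Y_k=\{(f,D)\in\Sym^k\PP^1\times B(\PP^1,N):f\text{ and }D\text{ are disjoint}\},
\]
with the local system $\chi=\chi(f,D)$. Let $Y_k^{\sq}$ be the locus where $f$ is twice a divisor, and let $Y_k^{\ns}$ be its complement. Squaring embeds $\Sym^j\PP^1$ in $\Sym^{2j}\PP^1$, so $Y_k^{\sq}$ is smooth and closed of codimension $j$. The local system $\chi$ is trivial on it. We denote the quotient stacks by $\PGL_2$ by $\Y_k$, $\Y_k^{\sq}$ and $\Y_k^{\ns}$.

The map $\HH_g\to[B(\PP^1,N)/\PGL_2]=[\M_{0,N}/\Sg_N]$ is a $\mu_2$-gerbe. Projecting to $D$ therefore gives $H^m(\Y_k;\chi)=H^{m-k}(\HH_g;\Lambda^k\V)$. In particular,
\begin{equation}\label{eq-prim}
H^m(\Y_{2j};\chi)\cong K^m_j\oplus H^{m-2}(\Y_{2j-2};\chi)(-1)\qquad\text{for }2\leq2j\leq g.
\end{equation}
We have $F(\PP^1,N)=\PGL_2\times\M_{0,N}$. Averaging a generator of $H^3(\PGL_2)=\Q(-2)$ over $\Sg_N$ gives a class on $B(\PP^1,N)$ which is non-zero on each orbit. By the Leray--Hirsch theorem,
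\begin{equation}\label{eq-LH}
H^m(Y_k;\chi)\cong H^m(\Y_k;\chi)\oplus H^{m-3}(\Y_k;\chi)(-2),
\end{equation}
and the same holds for the square and non-square loci. Finally, we have the Gysin sequence
\begin{equation}\label{eq-gysin}
\cdots\to H^{m-2j}(\Y^{\sq}_{2j})(-j)\to H^m(\Y_{2j};\chi)\to H^m(\Y^{\ns}_{2j};\chi)\to H^{m+1-2j}(\Y^{\sq}_{2j})(-j)\to\cdots .
\end{equation}

\subsection{The square locus and the stable series}
By \cite{Get}, see also \cite{KL}, the group $H^p(\M_{0,r})$ is a sum of copies of $\Q(-p)$, and the Frobenius characteristics are given by
\begin{equation}\label{eq-getzler}
\sum_{r\geq3}\sum_p(-z)^p\operatorname{ch}H^p(\M_{0,r})=\frac1{1-z^2}\Big[\prod_{d\geq1}(1+z^d\mathsf p_d)^{M_d(1/z)}\Big]_{\geq3}.
\end{equation}
Here $\mathsf p_d$ is a power sum, and the bracket keeps the symmetric functions of degree at least $3$. We also use the zeta function identity $\prod_d(1-y^d)^{M_d(q)}=(1-y)(1-qy)$. It lets us rewrite \eqref{eq-Q} as
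\begin{equation}\label{eq-Q2}
Q(uz,z)=\frac1{1-u}\prod_{d\geq1}\left(1-\frac{u^dz^d}{1+z^d}\right)^{M_d(1/z)}.
\end{equation}

The next lemma uses point counts to obtain a stable range, as Chen \cite{Che} does for configurations in the plane.

\begin{lem}\label{lem-square}
For every $i$, the group $H^i(\Y_{2j}^{\sq})$ is a direct sum of copies of $\Q(-i)$. For $i<N$ their number is $\sum_{j'\leq j}c_{j',i-2j'}$.
\end{lem}

\begin{proof}
The fibre of $\Y^{\sq}_{2j}$ over $D$ is $\Sym^j(\PP^1\setminus D)$, whose cohomology is $\Lambda^{j'}\std(-j')$ in each degree $j'\leq j$. The term $E_2^{p,j'}$ of the Leray spectral sequence is thus $\Q(-p-j')^{\oplus m_{j',p}}$, where $m_{j,p}$ is the multiplicity of $\Lambda^j\std$ in $H^p(\M_{0,N})$. The spectral sequence degenerates for weight reasons. It remains to show that $m_{j,p}=c_{j,p-j}$ for $p<N-j$.

The substitution $\mathsf p_d\mapsto1-u^d$ sends the characteristic of a representation $H$ to $(1-u)\sum_j(-u)^j\langle H,\Lambda^j\std\rangle$. Write
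\[
\frac1{1-u}\prod_d\left(1-\frac{u^dy^d}{1+y^d}\right)^{M_d(q)}=\sum_jG_j(y,q)u^j.
\]
Since $\deg M_d=d$, the coefficients of $G_j$ as a series in $y$ are polynomials in $q$ of degree at most $j$. Hence
\[
(1+y)(1-qy^2)G_j(y,q)=\sum_a\phi_a(q)y^a\qquad\text{with }\deg\phi_a\leq j+1.
\]
We have $\prod_d(1+y^d)^{M_d(q)}=(1+y)(1-qy^2)/(1-qy)$. So \eqref{eq-getzler} gives
\[
(-1)^j\sum_pm_{j,p}(-z)^p=\frac1{1-z^2}\sum_{a\leq N}\phi_a(1/z)z^a\equiv G_j(z,1/z)\pmod{z^{N-j}},
\]
because the terms with $a>N$ are divisible by $z^{N-j}$. By \eqref{eq-Q2}, $G_j(z,1/z)=z^j\sum_rc_{j,r}(-z)^r$.
\end{proof}

\begin{lem}\label{lem-series}
We have $P_{\leq\infty}=P^{\st}$. Moreover,
\[
\sum_rc_{0,r}s^r=1,\qquad\sum_rc_{1,r}s^r=0,\qquad\sum_rc_{2,r}s^r=\frac{1+s}{1-s^4}.
\]
The number $c_{j,0}$ counts the partitions of $j$ with no part equal to $1$, so it is positive for $j\geq2$.
\end{lem}

\begin{proof}
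Each $z^dM_d(1/z)$ is a polynomial with constant term $1/d$. Hence $Q\in\Q[[v,z]]$, and
\[
Q(v,0)=(1-v)\exp\sum_d\frac{v^d}{d(1-v^d)}=\prod_{a\geq2}(1-v^a)^{-1}.
\]
Expanding the factors $d=1,2$ gives $Q=1+v^2/((1+z)(1+z^2))+O(v^3)$.

For the first claim, put $z=-\LL t$ and $u=-\LL^2t^3$, so that $P_{\leq\infty}=Q(uz,z)$. The denominator in \eqref{eq-BZ} is $(1-u)(1-z)$. The numerator is obtained from \eqref{eq-getzler} by the substitution $\mathsf p_d\mapsto-u^d-z^d+u^dz^d$. Under it,
\[
1+z^d\mathsf p_d\mapsto(1-z^{2d})\Big(1-\frac{u^dz^d}{1+z^d}\Big),
\]
so the full product in \eqref{eq-getzler} becomes $(1-z^2)(1-z)(1-u)Q(uz,z)$. Its part of degree at most $2$ is
\[
1+(1+z)\mathsf p_1+\tfrac12(1+z)\mathsf p_1^2+\tfrac12(1-z)\mathsf p_2,
\]
which becomes $(1-z^2)(1-z)(1-u)$. The numerator is therefore $(1-z)(1-u)(Q(uz,z)-1)$.
\end{proof}

\subsection{The non-square locus}
Let $\rho_j$ be the number of partitions of $g+1-j$ into parts taken from $\{2,\dots,2j\}$.

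\begin{lem}\label{lem-ns}
Let $2\leq2j\leq g$. Then $H^m(\Y_{2j}^{\ns};\chi)=0$ for $m\leq2g$, and
\[
H^{2g+1}(\Y_{2j}^{\ns};\chi)\cong\Q(j-N)^{\oplus\rho_j}.
\]
\end{lem}

\begin{proof}
By \eqref{eq-LH} we may work with $Y^{\ns}_{2j}$. Stratify it by the multiplicities of $f$, and project each stratum to the space of such $f$. The fibre is $B(\PP^1\setminus f,N)$, with the non-trivial local system $\chi_f$. By \eqref{eq-columns} it has cohomology only in degrees $N-1$ and $N$. A stratum of codimension $c$ thus contributes only in degrees at least $N-1+2c$. This proves the vanishing. It also shows that $H^{N-1}$ is the space of monodromy invariants in the $(N-1)$-st cohomology of the fibre over a reduced $f$.

For reduced $f$, the space $W=V_f$ is pure of weight one and has rank $2h$, where $h=j-1$. The class $\tau_*(1)\in\Lambda^2W$ is dual to the cup product on $H^1_c(U;\chi_f)$, so the first differential in \eqref{eq-columns} is, up to non-zero scalars, multiplication by the symplectic class $\omega$. The two terms of the $p$-th column have weights $N+2p-2$ and $N+2p$, so the higher differentials vanish. The weight-graded pieces of the $(N-1)$-st cohomology of the fibre are therefore
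\[
\Sym^{p-1}E\otimes\ker\big(\omega:\Lambda^aW\to\Lambda^{a+2}W\big)(-p),\qquad a=N-2p.
\]
The kernel is zero for $a<h$, and is a non-trivial irreducible representation of $\mathrm{Sp}_{2h}$ for $h\leq a<2h$. The monodromy of $E$ is finite, so these pieces have no invariants.

The remaining piece has $a=2h$ and $p-1=g+1-j$. It has the lowest weight, so it is a subobject, and its invariants are all the invariants. It equals $\Sym^{g+1-j}(\std)(j-N)$. The $\Sg_{2j}$-invariants of $\Sym^\bullet\std$ form a polynomial ring on generators of degrees $2,\dots,2j$, which gives $\rho_j$.
\end{proof}

\subsection{The cohomology up to degree $2g+1$}

\begin{prop}\label{prop-K}
We have $K_0^0=\Q$ and $K_0^m=0$ for $m>0$. Let $2\leq2j\leq g$.
\begin{enumerate}
\item For $m\leq2g$ we have $K^m_j\cong\Q(j-m)^{\oplus c_{j,m-4j}}$.
\item For $m=2g+1$, the weight-graded pieces of $K^m_j$ are $\Q(j-m)^{\oplus c_{j,m-4j}}$ and $\Q(j-m-1)^{\oplus\kappa_j}$, where
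\[
\rho_j-\sum_{j'\leq j}c_{j',N-2j-2j'}\ \leq\ \kappa_j\ \leq\ \rho_j .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The coarse space of $\HH_g$ is affine of dimension $2g-1$, so the claim about $K_0$ follows from Lemma~\ref{lem-square} with $j=0$. By Lemma~\ref{lem-ns}, the first map in \eqref{eq-gysin} is an isomorphism for $m\leq2g$ and is injective for $m=2g+1$. In the latter case its cokernel is the kernel of
\[
\Q(j-N)^{\oplus\rho_j}\longrightarrow H^{N-2j}(\Y_{2j}^{\sq})(-j).
\]
Lemma~\ref{lem-square} computes all the groups of $\Y_{2j}^{\sq}$ involved. Now remove the second summand of \eqref{eq-prim}, which is known by the same argument since $m-2\leq2g$. This leaves only the term $j'=j$ of Lemma~\ref{lem-square}, together with the kernel above.
\end{proof}

By Lemma~\ref{lem-series} we have $\kappa_1=\rho_1$ and $\kappa_2\geq\rho_2-1$. For $g=4$ we have $\kappa_2=\rho_2=1$, since $c_{2,2}=0$. As $K_1^m=0$ for $m>2g+1$ by affineness, we obtain in all degrees
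\begin{equation}\label{eq-K1}
K_1^m\cong\begin{cases}\Q(-2g-1)&\text{if $g$ is even and }m=2g+1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainTheo}]
Part (1) follows from Propositions~\ref{prop-dec} and~\ref{prop-K} and Lemma~\ref{lem-series}. For $n=0$, note that the terms of $P^{\st}$ with $2j>g$ have degree at least $2g+2$.

For part (2), first let $n>0$. The difference between the stable series and $P_{\leq l}+\LL t^2P_{\leq l-1}$ is
\[
(P^{\st}-P_{\leq l})+\LL t^2(P^{\st}-P_{\leq l-1}),
\]
and it has non-negative coefficients. By Lemma~\ref{lem-series}, it starts in degree $2$ if $l=0$, and in degree $8$ if $l=1,2$. If $l\geq3$, it starts with
\begin{equation}\label{eq-first}
c_{\lceil l/2\rceil,0}\,\LL^{\lceil3l/2\rceil+1}\,t^{2l+2}\neq0.
\end{equation}
For $2\leq n\leq g-2$ we have $l\geq3$ and $2l+2\leq2g$. So $\sigma=2l+2=2(g-n)+4$ by part (1). The case $l=2$, $g\geq4$ follows from part (1) in the same way, with $\sigma=8$.

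If $l\leq1$ or $g=3$, then only $K_0$ contributes to Proposition~\ref{prop-dec}, by \eqref{eq-K1}. Then $P_{\HF{n}}$ is $1$ for $n=0$ and for $l=0$, and is $1+\LL t^2$ otherwise. This gives $\sigma=2$ for $l=0$, and $\sigma=8$ in the other cases.

It remains to treat $n\leq1$ with $g\neq3$. No term of the stable series is missing in degrees up to $2g+1$. By Proposition~\ref{prop-K}, the cohomology is therefore stable up to degree $2g$, and the Betti number in degree $2g+1$ exceeds the stable one by $\sum_{2\leq2j\leq g}\kappa_j$. If $g$ is even, then $\kappa_1=1$. If $g\geq5$ is odd, then $g-1$ has the two partitions $(2,\dots,2)$ and $(4,2,\dots,2)$, so $\kappa_2\geq\rho_2-1\geq1$. Hence $\sigma=2g+1$.
\end{proof}

\begin{rk}
The power of $\LL$ in \eqref{eq-first} accounts for the bound $\lceil3l/2\rceil$ observed numerically in \cite[Section 5.2]{BZ}. By \eqref{eq-K1}, the correction term in the point counts given there for $l=2,3$ belongs to even rather than odd $g$, in agreement with the count for $\mathbb F_0$ and $g=3$ in the same section. We do not determine $\kappa_j$ in general for $j\geq2$.
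\end{rk}

\section{Hodge types beyond the stable range}\label{sec-tate}

The \emph{level} of a mixed Hodge structure is the largest $|p-q|$ with $h^{p,q}\neq0$. An upper bound on the level passes to anything built from the given structures.

\subsection{Configurations with few marked points}

\begin{defin}
Let $X(e,N')=F(\PP^1,e+N')/\Sg_{N'}$ be the space of $e$ ordered points $x_1,\dots,x_e$ and a reduced divisor $D$ of degree $N'$, all disjoint. For $A\subset\{1,\dots,e\}$ put $x_A=\sum_{i\in A}x_i$. For disjoint $A,B\subset\{1,\dots,e\}$ with $|A|$ and $|B|+N'$ even, put $\chi_{A,B}=\chi(x_A,x_B+D)$. The \emph{size} of these data is $e-|A|/2$.
\end{defin}

After ordering the distinct points of $f$, a stratum of $Y_k$ becomes $X(e,N)$ with the local system $\chi_{A,\emptyset}$, where $A$ indexes the points of odd multiplicity. Its size is at most $k/2$, and its codimension is $k-e\geq e-|A|$.

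\begin{lem}\label{lem-small}
The cohomology $H^\bullet(F(\PP^1,e);\chi_{A,B})$ is of Tate type if $|B|\leq2$. It has level at most $|A|+1$ if $|B|=4$.
\end{lem}

\begin{proof}
If $B=\emptyset$, the local system is trivial and the claim is clear. Otherwise, project to the points indexed by $B$, and apply Lemma~\ref{lem-totaro} to $U=\PP^1\setminus x_B$. Each term is a sum of twists of $V_{x_B}^{\otimes m}$, with $m\leq|A|$ even. If $|B|=2$, then $V_{x_B}=0$. If $|B|=4$, the base is $\PGL_2\times\M_{0,4}$. The cohomology of $V_{x_B}^{\otimes m}$ on $\M_{0,4}$ is a summand of that of the $m$-th fibre power of the Legendre family. This is a smooth variety of dimension $m+1$, so the level is at most $m+1$.
\end{proof}

Let $A\neq\emptyset$, let $I$ be disjoint from $A$, and let $a<|A|/2$ with $a+|I|$ even. Put
\[
T^d(A,a,I)=H^d\Big(F(\PP^1,e);\ \Lambda^aV_{x_A}\otimes\bigotimes_{i\in I}\chi_{x_A}|_{x_i}\Big).
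\]
Let $Z$ be the space of pairs $(x,\Gamma)\in F(\PP^1,e)\times\Sym^a\PP^1$ with $\Gamma$ disjoint from $x_A$. By Section~\ref{sec-lines},
\begin{equation}\label{eq-Z}
T^d(A,a,I)=H^{d+a}\big(Z;\chi(x_A,\Gamma+x_I)\big).
\end{equation}
We stratify $Z$ by the multiplicities of $\Gamma$, both at the $x_i$ and elsewhere.

\begin{lem}\label{lem-reduce}
Let $A\neq\emptyset$. Then $H^m(X(e,N');\chi_{A,B})$ is built from groups $T^d(A,a,I)$ with $d\leq m-N'+1$. Each $T^d(A,a,I)$ is built from groups $H^\bullet(F(\PP^1,e');\chi_{A,B'})$ with $|B'|\leq a+|I|$.
\end{lem}

\begin{proof}
Project $X(e,N')$ to $F(\PP^1,e)$ and use \eqref{eq-columns}. The terms lie in degrees $N'-1$ and $N'$, and $E$ is constant. By \eqref{eq-W}, each exterior power of $W$ has a filtration whose graded pieces are twists of $\Lambda^aV_{x_A}\otimes\bigotimes_{i\in I'}\chi_{x_A}|_{x_i}$. The points of $x_B$ contribute further factors of the last kind. With $h=|A|/2-1$, the local system $\Lambda^aV_{x_A}$ is a twist of $\Lambda^{2h-a}V_{x_A}$, so we may assume $a\leq h$. This proves the first claim.

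For the second, use \eqref{eq-Z} and order the points of $\Gamma$ on each stratum. The set $B'$ indexes the points of odd multiplicity in $\Gamma+x_I$.
\end{proof}

\begin{cor}\label{cor-size}
The cohomology $H^\bullet(X(e,N');\chi_{A,B})$ is of Tate type if the size is at most $4$. It has level at most $|A|+1$ if the size is $5$.
\end{cor}

\begin{proof}
If $A=\emptyset$, the local system is trivial. Otherwise, in Lemma~\ref{lem-reduce} the number $|B'|$ is even and at most $(|A|/2-1)+(e-|A|)$, which is one less than the size. Apply Lemma~\ref{lem-small}.
\end{proof}

\subsection{The Tate range}
Exchanging the roles of the two divisors once more, we reduce low-degree cohomology of arbitrary size to size at most $4$.

\begin{prop}\label{prop-low}
Put $s=e-|A|$. If $d+2s\leq6$, then $T^d(A,a,I)$ is of Tate type.
\end{prop}

\begin{proof}
Put $r=|A|$ and $\Delta=\Gamma+x_I$, and consider a stratum of $Z$ of codimension $c$. On it, $\Gamma$ has at most $c$ multiple points away from the $x_i$. Order them, and forget the points of $x_A$. This maps a finite cover of the stratum to a space $X(e',N')$ with $e'\leq s+c$, whose unordered points are the simple points of $\Gamma$ away from the $x_i$. The fibre is $F(U,r)$, where $U$ is the complement of all $e'+N'$ points, and the local system on it is $\chi_\Delta^{\boxtimes r}$. If $\Delta$ is divisible by $2$, the local system on the stratum is trivial and its cohomology is of Tate type. So assume that it is not.

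In Lemma~\ref{lem-totaro}, a block $J$ of odd cardinality contributes $W$ in degree $|J|$. A block of even cardinality contributes $E$ in degree $|J|$, or $\Q$ in degree $|J|-1$. Consider a term in which these three possibilities occur $m_1$, $m_2$ and $m_0$ times. Then $m_1+2m_2+2m_0\leq r$, so the term lies in degree
\[
r-m_0\geq r/2+m_1/2+m_2 .
\]
By \eqref{eq-Z}, the contribution of the stratum to $T^d(A,a,I)$ is therefore built from groups
\begin{equation}\label{eq-piece}
H^q\big(X(e',N');W^{\otimes m_1}\otimes E^{\otimes m_2}\big)\quad\text{with}\quad q+2c+r/2+m_1/2+m_2\leq d+a.
\end{equation}
Since $a\leq r/2-1$ and $d\leq6-2s$, we get
\begin{equation}\label{eq-ineq}
q+e'+m_1/2+m_2\leq5.
\end{equation}

If $q=0$, then \eqref{eq-piece} is a space of monodromy invariants. By \eqref{eq-W} and Zariski density, its weight-graded pieces lie in sums of twists of the spaces of symplectic invariants in tensor powers of $V_\Delta$. These invariants are generated by the polarisation, so they are of Tate type.

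If $q\geq1$, then $e'+m_1/2+m_2\leq4$ by \eqref{eq-ineq}. We claim that under this condition \eqref{eq-piece} is of Tate type for every $q$. Consider the fibre power $U^{m_1+m_2}$ over $X(e',N')$, with $\chi_\Delta$ on the first $m_1$ factors and $\Q$ on the others. Its derived direct image is an iterated extension of shifts of $W^{\otimes m_1}\otimes E^{\otimes m}$ with $m\leq m_2$, and $m=m_2$ occurs once. By induction on $m_2$, it suffices to show that the fibre power has cohomology of Tate type.

Stratify it by the coincidences among the $m_1+m_2$ coordinates. Each stratum is a space $X(e'+e'',N')$ with a local system $\chi_{A'',B''}$. Here $A''$ indexes the new points at which an odd number of the first $m_1$ coordinates meet. A new point in $A''$ adds $1/2$ to the size and uses at least one of the first $m_1$ coordinates. Any other new point adds $1$, and uses at least two of these or one of the last $m_2$. So the size is at most $e'+m_1/2+m_2\leq4$, and Corollary~\ref{cor-size} applies.
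\end{proof}

\begin{cor}\label{cor-tate}
For all even $k$ and all $m\leq2g+7$, the group $H^m(\Y_k;\chi)$ is of Tate type.
\end{cor}

\begin{proof}
The square locus is covered by Lemma~\ref{lem-square}. A stratum of $Y_k^{\ns}$ has codimension at least $s=e-|A|$. By Lemma~\ref{lem-reduce}, its contribution to $H^m$ is built from groups $T^d(A,a,I)$ with $d+2s\leq m-N+1\leq6$. Apply Proposition~\ref{prop-low}, \eqref{eq-LH} and \eqref{eq-gysin}.
\end{proof}

\subsection{The first classes not of Tate type}
For a mixed Hodge structure $H$, let $H^{[11]}$ be the sum of the Hodge components of $\operatorname{Gr}^WH_{\mathbf C}$ of types $(p,q)$ with $p-q=11$. This functor is exact, and it vanishes in level at most $10$.

\begin{lem}\label{lem-delta}
Let $\Delta$ be the universal divisor over $F(\PP^1,10)$. Then $H^d(F(\PP^1,10);\Lambda^4V_\Delta)^{[11]}$ is zero unless $d=7$ or $d=10$. In these degrees it is the sign representation of $\Sg_{10}$, of type $(11,0)$ and $(13,2)$ respectively.
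\end{lem}

\begin{proof}
Use \eqref{eq-Z}, with $a=4$ and $I=\emptyset$. The strata on which $\Gamma$ is not reduced are of Tate type by Lemma~\ref{lem-small}. The open stratum maps to $B(\PP^1,4)$ with fibre $F(\PP^1\setminus\Gamma,10)$, and we apply Lemma~\ref{lem-totaro}. Every partition other than that into singletons has at most $8$ odd blocks. It therefore contributes in level at most $9$, as in the proof of Lemma~\ref{lem-small}.

The partition into singletons gives $V_\Gamma^{\otimes10}[-10]$, on which $\Sg_{10}$ acts by permutations twisted by the sign. For the same reason as before, only the summand $\Sym^{10}V_\Gamma$ reaches level $11$. The Klein four-group in $\Sg_4$ acts on the genus one double cover by translations, and $\M_{0,4}$ is the modular curve of level two. Hence
\[
H^\bullet(B(\PP^1,4);\Sym^{10}V_\Gamma)\cong H^\bullet(\PGL_2)\otimes H^\bullet(\M_{1,1};\Sym^{10}\V).
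\]
By the Eichler--Shimura isomorphism \cite{Zuc}, the last factor lies in degree one and has Hodge types $(11,0)$, $(0,11)$ and $(11,11)$, each once. The first of these corresponds to the cusp form of weight $12$. It contributes for $d+4=10+1$, and again three degrees higher with a twist by $\Q(-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tateTheo}]
The first statement follows from Proposition~\ref{prop-dec}, \eqref{eq-prim} and Corollary~\ref{cor-tate}.

For the second, we compute $H^\bullet(Y_{10};\chi)^{[11]}$. A stratum on which $f$ is not reduced has size at most $5$ and $|A|\leq8$, so it does not contribute, by Corollary~\ref{cor-size}. On the open stratum we use \eqref{eq-columns}, where $W=V_f$ has rank $8$. For even $a\neq4$, the local system $\Lambda^aW$ is zero or a twist of $\Lambda^0W$ or $\Lambda^2W$. Its cohomology on $F(\PP^1,10)$ is then of Tate type, by Lemmas~\ref{lem-reduce} and~\ref{lem-small}. So only the column with $N-2p=4$, that is $p=g-1$, contributes.

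Let $\mu_b$ be the multiplicity of the sign representation of $\Sg_{10}$ in $\Sym^b\std$. By Lemma~\ref{lem-delta}, the contributions of this column are as follows.
\[
\begin{array}{c|cccc}
\text{degree}&2g+8&2g+9&2g+11&2g+12\\\hline
\text{Hodge type}&(2g+8,2g-3)&(2g+9,2g-2)&(2g+10,2g-1)&(2g+11,2g)\\
\text{dimension}&\mu_{g-2}&\mu_{g-1}&\mu_{g-2}&\mu_{g-1}
\end{array}
\]
The four Hodge types are distinct, so no differential connects them. Thus $H^{2g+8}(Y_{10};\chi)$ has $h^{2g+8,2g-3}=\mu_{g-2}$. By \eqref{eq-LH}, \eqref{eq-prim} and Corollary~\ref{cor-tate}, the same holds for $K_5^{2g+8}$ when $g\geq10$. If $n\leq g-9$, then $l\geq10$, and $K_5^{2g+8}$ is a summand of $H^{2g+8}(\HF{n})$ by Proposition~\ref{prop-dec}.

Finally, the alternating elements of $\Sym^\bullet\std$ are the multiples of the Vandermonde determinant, which has degree $45$, by invariants. So $\mu_{g-2}$ is the number of partitions of $g-47$ into parts from $\{2,\dots,10\}$. This is positive for $g\geq49$.
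\end{proof}

\begin{rk}
The condition $n\leq g-9$ in Theorem~\ref{tateTheo} is necessary. If $l\leq9$, only the spaces $Y_k$ with $k\leq8$ are involved, and Corollary~\ref{cor-size} shows that the cohomology is of Tate type in every degree. We have not tried to optimise the condition $g\geq49$.
\end{rk}

\end{document}
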